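\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lmax}{\lambda_{\rm max}}

\begin{document}

\title{Classical Loschmidt echo and generalized Lyapunov exponents
in chaotic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A decay law is proved for the classical Loschmidt echo of a family of
nonlinear Hamiltonian lattices under a global perturbation. The decay starts
as a double exponential whose rate is a generalized Lyapunov exponent. We find
this rate exactly for discontinuous and for smooth initial densities. In every
nonlinear chain of the family it is strictly larger than the rate predicted
from the largest Lyapunov exponent, and a second regime of decay follows. In
three or more dimensions the predicted rate is recovered below an explicit
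critical nonlinearity.
\end{abstract}

\maketitle

How reversible dynamics comes to look irreversible in a large system has been
debated since the time of Loschmidt. The {\em Loschmidt echo}, or
{\em fidelity}, makes the question quantitative by measuring how well an
initial state is recovered after an imperfect time reversal. It was studied
first for quantum states \cite{Peres} and then for Liouville densities
\cite{classical}. For classical systems with many degrees of freedom, Veble
and Prosen \cite{VP} argued that a perturbation of strength $\delta$ acting on
all $N$ of them gives
\beq
f(t)=\exp\left(-\alpha N\delta^\beta e^{\beta\lmax t}\right).
\label{eq:VP}
\eeq
Here $\lmax$ is the largest Lyapunov exponent, and $\beta=1$ for discontinuous
and $\beta=2$ for Lipschitz initial densities (see also the review
\cite{review}). Their argument, supported by simulations of a kicked Ising
chain, treats the Lyapunov directions as independent and stretches each at its
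asymptotic rate. We know of no proof or later correction of (\ref{eq:VP}). In
few-body quantum systems, however, fluctuations of the finite-time stretching
are known to affect the averaged echo \cite{fluct}. Such fluctuations are
described by the generalized Lyapunov exponents $L(\nu)$, the growth rates of
the moments of the stretching factor \cite{GLE}. In extended systems they have
long been compared with those of a directed polymer in a random medium
\cite{PP,Comets}.

Here we derive the many-body echo without statistical assumptions. We first
show that, for any nearest-neighbour lattice map, $-\ln f/N$ equals a
single-site moment up to a power of $t$. We then evaluate this moment for
coupled cat maps in any dimension $d$, with a nonlinearity that need not be
small. The resulting law, Eq.~(\ref{eq:main}), holds for every
$0<\beta\le2$ and up to the time at which a typical site is scrambled. It
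replaces $\beta\lmax$ by $L(\beta)$, and it contains a later regime that is
absent from (\ref{eq:VP}). We compute $L(1)$ and $L(2)$ exactly. In a chain,
any nonlinearity makes the exponent in (\ref{eq:VP}) too small for both
$\beta=1$ and $\beta=2$. For $d\ge3$ and $\beta=2$ that exponent is correct if
and only if the nonlinearity does not exceed a threshold, which we determine.
For smooth densities we also obtain the constant $\alpha$.

Consider $N=\ell^d$ sites of a periodic cubic lattice, each carrying a
two-torus or a sphere of unit area. Let $T_\delta$ be the map over one period
and $T=T_0$. For now we assume only that $T_\delta$ preserves volume, commutes
with lattice translations, and that it and its inverse couple nearest
neighbours only. The kicked Ising chain is an example. For
$\rho_0=\prod_jw(x_j)$ with $\int w^2=1$, fidelity can be written as
$$
f(t)=\av{\rho_0(x)\rho_0(\tilde x)},\qquad
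x=T^{-t}y,\quad \tilde x=T_\delta^{-t}y .
$$
Angular brackets and $\Pr$ refer to uniformly distributed $y$. The symbols
$C,c_1,c_2,\dots$ denote positive constants independent of $t$, $\delta$ and
$N$. We begin by averaging $f$ over the position of the initial density, that
is, we replace $w(x_j)$ by $w(U_jx_j)$ with independent uniformly distributed
translations or rotations $U_j$. The average will be removed below for a class
of densities.

We take $w$ either to lie between two positive constants or to be a multiple
of a characteristic function. Its regularity enters through the overlap
$\Omega(x_0,\tilde x_0)=\int\dd U\,w(Ux_0)w(U\tilde x_0)$, for which we assume
\beq
1-\Omega(x_0,\tilde x_0)\asymp{\rm dist}(x_0,\tilde x_0)^\beta,
\qquad 0<\beta\le2 .
\label{eq:beta}
\eeq
The sign $\asymp$ means that the ratio lies between positive constants. Jumps
give $\beta=1$ and smooth profiles give $\beta=2$, as in \cite{VP}, while
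cusps give intermediate values. Put $m=\av{1-\Omega(x_0,\tilde x_0)}$ and
$D=(8t+1)^d$.

Let $\mu$ and $\tilde\mu$ be the probability measures on $(y,U)$ with
densities $\rho_0(x)^2$ and $\rho_0(\tilde x)^2$, so that
$f=\int\sqrt{\dd\mu\,\dd\tilde\mu}$. The pairs $(x_j,U_j)$ are independent
under $\mu$, and the pairs $(\tilde x_j,U_j)$ are independent under
$\tilde\mu$. In both cases $\zeta_j=(x_j,\tilde x_j,U_j)$ depends only on the
pairs within distance $2t$ of $j$. Choose at least $N/D$ sites with mutual
distances above $4t$. Their $\zeta_j$ are independent under both measures, and
the two laws of a single $\zeta_j$ have overlap $1-m$. By the Cauchy-Schwarz
inequality, passing to marginals can only increase the overlap. Hence
$f\le(1-m)^{N/D}$.

For the opposite bound write $f=\av{\prod_jr_j}_\mu$ with
$r_j=w(U_j\tilde x_j)/w(U_jx_j)$, so that $\av{r_j}_\mu=1-m$. If $w$ lies
between positive constants, then $\av{r_j^2}_\mu=1$ and
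$-\ln r_j\le(1-r_j^2)/2+C(1-r_j)^2$. Jensen's inequality then gives
$-\ln f\le2CNm$. For a characteristic function, $f$ is the probability that
none of the events $r_j=0$ occurs. Each has probability $m$ and is independent
of the family of all but $D-1$ of the others. The Lov\'asz local lemma
\cite{LLL} states that then $f\ge(1-em)^N$, provided $emD\le1$. Thus
\beq
Nm/D\le-\ln f\le CNm ,
\label{eq:reduction}
\eeq
with the proviso $emD\le1$ in the second case. By (\ref{eq:beta}), $m$ is
comparable to the $\beta$th moment of the displacement at one site. This is
why moments of the stretching appear: a large lattice contains many
independent regions, and their contributions to $-\ln f$ add.

We evaluate $m$ for the kicked lattices on tori with free step $q\to q+p$,
followed by the kick $p\to p+Aq+g(q)-2q+\delta v(q)$. Here $A$ is the
adjacency matrix, $g$ and $v$ act on each site separately, and
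$$
g(q)=kq+h(q),\qquad 2+\kappa\le g'\le K,\qquad\kappa>0 .
$$
The number $k$ is an integer, and $h$ and $v\not\equiv0$ are otherwise
arbitrary smooth functions of period one. These symplectic maps are
$d$-dimensional versions of the perturbed cat map chain of Gutkin and Osipov
\cite{GO}. Eliminating $p$ gives
\beq
q(s+1)+q(s-1)=Aq(s)+g(q(s))+\delta v(q(s))
\label{eq:motion}
\eeq
modulo one. This equation is reversible, so we count $s$ backwards from $y$.
The unperturbed orbit $q$ and the perturbed orbit $q+\eta$ then share
independent uniform data at $s=-1,0$. They reach $x$ and $\tilde x$ at $s=t$.
We regard $\eta$ as real valued, with $\eta(-1)=\eta(0)=0$. We assume
$\ell\ge10t$, so that local quantities have the same law as on the infinite
lattice.

For a space-time point $P=(j,s)$ write $q_P=q_j(s)$ and $P^\pm=(j,s\pm1)$, and
let $O=(0,0)$. Write $P\preceq Q$ if $|j_Q-j_P|\le s_Q-s_P$, where $|j|$ is
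the lattice distance. This order defines the future and past cones of a point.
For each of the $2d$ unit vectors $e$, call $\phi_e(P)=s+e\cdot j$ the level
of $P$. The field $q$ is deterministic, but it has three exact independence
properties.

(i) Points of equal level, with distinct components of $j$ transverse to $e$,
carry independent uniform variables. These are jointly independent of the
field on all lower levels.

(ii) The field in the future cone of $P$ is independent of the field in the
past cone of $P^-$.

(iii) The field in the future cone of $P$ is independent of the whole time
slice through $P^-$.

The time-reversed statements hold too, and all of them also hold for $q+\eta$.
They express the space-time duality that has been used to compute correlation
functions in related models \cite{dual}.

To prove them, use as independent variables the slices $\sigma-1$ and
$\sigma$, for any $\sigma$ not later than the points considered. By
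(\ref{eq:motion}), $q_j(s)$ equals $q_{j+e}(s-1)$ plus a function of lower
levels. By induction it equals the variable at its {\em foot}
$(j+(s-\sigma)e,\sigma)$, plus a function of the slice $\sigma-1$ and of the
lower levels of the slice $\sigma$. The points in (i) have distinct feet. This
proves (i), and for the field at $s\ge\sigma$ it proves (i) conditionally on
the slice $\sigma-1$.

Next, by (\ref{eq:motion}), the future cone of $O$ is determined by its
boundary points, those with $s-|j|=0$ or $1$. Reveal them in order of
increasing $n=s+|j_1|$, where $j_1$ is the first component of $j$. For each
$n$ take first the batch with $j_1<0$, using $e=-e_1$, and then the batch with
$j_1\ge0$, using $e=e_1$. Within a batch the transverse components determine
the point. All points revealed earlier lie on lower levels, and so does the
past cone of $O^-$. Applying (i) to each batch gives (ii) as
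$\sigma\to-\infty$, and (iii) for $\sigma=0$.

Property (iii) removes the average over $U$ when $w$ depends on $q$ only. Such
densities are the analogue of the densities $w(s^{\rm z})$ simulated in
\cite{VP}, and for them the distance in (\ref{eq:beta}) refers to $q$ alone.
The displacement $\eta_j(t)$ is a function of $q$ in the past cone of
$(j,t-1)$. It is equally a function of $q+\eta$ in that cone. It is therefore
independent of the slice $q(t)$, and also of the slice $q(t)+\eta(t)$. These
slices determine the densities of $\mu$ and $\tilde\mu$, respectively. Hence
$\zeta_j=(q_j(t),\eta_j(t)\bmod1)$ has the laws
\beq
w(q)^2\dd q\,\Pr(\dd\eta)\quad\mbox{and}\quad
w(q+\eta)^2\dd q\,\Pr(\dd\eta)
\label{eq:laws}
\eeq
under $\mu$ and $\tilde\mu$. Their overlap is again $1-m$, and the proof of
(\ref{eq:reduction}) applies unchanged to this fixed density.

We now turn to the tangent dynamics. For a tangent vector $z$ and
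$u(s)=z(s)-z(s-1)$ it reads
\beq
\begin{split}
u(s+1)&=u(s)+[A+g'(q(s))-2]\,z(s),\\
z(s+1)&=z(s)+u(s+1),
\end{split}
\label{eq:tangent}
\eeq
and all coefficients are nonnegative. Let $G(P,Q)$ be $z_Q$ for the solution
in which $z$ and $u$, at time $s_P$, equal one at $j_P$ and vanish elsewhere.
It depends on $q_R$ only for $P\preceq R\preceq Q^-$. This solution obeys
$(1+A)z(s)\le z(s+1)\le(K+A)z(s)$ site by site, so $G(P,Q)\ge1$ for
$P\preceq Q$. It also obeys $cz\le u\le z$ with $c=\kappa/(1+\kappa)$, because
$u(s+1)\ge\kappa z(s)$. Summing over an intermediate time slice we get
\beq
c\le\frac{G(P,R)}{\sum_QG(P,Q)G(Q,R)}\le1 .
\label{eq:comp}
\eeq
By (ii), the two factors in each term of the sum are independent. The
stretching factor $Z_t=\sum_{s_Q=t}G(O,Q)$ increases with $t$ and lies between
$(1+2d)^t$ and $(K+2d)^t$.

The subadditive arguments of percolation and polymer theory
\cite{Kesten,Comets} can now be applied. Let
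$\pi_t(a)=\max_{s_Q=t}\Pr[cG(O,Q)\ge e^{a}]$. By (\ref{eq:comp}),
$\pi_{t+t'}(a+a')\ge\pi_t(a)\pi_{t'}(a')$. Therefore
$J(a)=-\liminf_t t^{-1}\ln\pi_t(at)$ is convex and nondecreasing. Repeating a
block of length $t$ shows that $\pi_t(at)\le e^{-tJ(a')}$ for every $t$ and
every $a'<a$. Since $Z_t$ is within a factor $(2t+1)^d$ of its largest term,
Laplace's method shows that the limit
\beq
L(\nu)=\lim_{t\to\infty}\frac1t\ln\av{Z_t^\nu}=\sup_a\,[\nu a-J(a)]
\label{eq:L}
\eeq
exists for $\nu\ge0$. It is convex, and $L(0)=0$. If $a_*$ is the slope of a
supporting line of $L$ at $\nu_*>0$, Legendre duality and the monotonicity of
$J$ give
\beq
J(a)\le\nu_*a_*-L(\nu_*)\qquad\mbox{for all }a<a_* .
\label{eq:LD}
\eeq

To compare with (\ref{eq:VP}) we must identify $\lmax$. Let $\lambda(\ell)$ be
the phase-space average of the top Lyapunov exponent of the finite lattice.
The norm of the Jacobian of $T^t$, taken as the largest column sum, is at most
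twice the largest of the $N$ translates of $Z_t$. Subadditivity and Jensen's
inequality give $\nu t\lambda(\ell)\le\ln(2^\nu N\av{Z_t^\nu})$. Taking
$t=\lfloor\ell/10\rfloor$, $\ell\to\infty$ and then $\nu\to0$, we obtain
$\limsup\lambda(\ell)\le L'(0)$, where $L'(0)$ is the right derivative.

For the converse put $\lambda_-=\liminf\lambda(\ell)\ge\ln(1+2d)$. For fixed
$Q\succeq O$ with $s_Q>0$, the variables $\ln[cG(nQ,n'Q)]$ are stationary and
superadditive. By Kingman's theorem \cite{Kingman},
$\ln G(O,nQ)/(ns_Q)$ converges almost surely and in the mean. The limit is
determined by the future cone of any $nQ$. By (ii) it is thus independent of
itself, and so constant. It is at most $\lambda_-$, because superadditivity
gives $ns_Q\lambda(\ell)\ge\av{\ln[cG(O,nQ)]}$ for large $\ell$.

Now take large integers $M$ and $b$. By (\ref{eq:comp}), $Z_{nMb}$ is at most
the sum of $\prod_iG(Q_{i-1},Q_i)$ over chains
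$O=Q_0\preceq\dots\preceq Q_n$ with $Q_i=(j_i,iMb)$. Round each $j_i$ down to
$\hat\jmath_i\in b\mathbb{Z}^d$. This sorts the chains into at most
$(2M+1)^{dn}$ classes of at most $b^{dn}$ members. Call step $i$ fast if
$|\hat\jmath_i-\hat\jmath_{i-1}|>(M-4d)b$, and slow otherwise. In a fast step,
at most $5db$ of the factors in $(K+A)^{Mb}$ can be $K$. For large $M$ its
weight is therefore at most $(2d)^{Mb}(eMK)^{5db}\le(1+2d)^{Mb}$.

The weight of a slow step is at most $c^{-2}G_i$, where $G_i$ is $G$ taken
from $(\hat\jmath_{i-1},(i-1)Mb-db)$ to $(\hat\jmath_i,iMb+db)$. This variable
has the law of $G(O,bQ)$ for one of finitely many $Q$ with $s_Q=M+2d$. A slow
step moves by at most $(M-3d)b$. Hence, if another slow step lies between $i$
and $i'$, the end point of $G_i$ precedes the starting point of $G_{i'}$ in
the order $\preceq$. By (ii), alternate slow steps are independent. Raise the
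sum over classes to the power $1/b$ term by term, and separate odd from even
slow steps by the Cauchy-Schwarz inequality. As $n\to\infty$ this gives
\begin{multline*}
MbL(1/b)\le d\ln(2M+1)+b^{-1}\ln(b^d/c^2)\\
+\max\Big\{M\ln(1+2d),\ \tfrac12\max_Q\ln\av{G(O,bQ)^{2/b}}\Big\}.
\end{multline*}
As $b\to\infty$, bounded convergence yields
$ML'(0)\le d\ln(2M+1)+(M+2d)\lambda_-$. Letting $M\to\infty$, we conclude that
the thermodynamic limit exists and
\beq
\lmax\equiv\lim_{\ell\to\infty}\lambda(\ell)=L'(0).
\label{eq:lmax}
\eeq

Two steps lead from $G$ to the actual displacement at $Q=(0,t)$. The first is
to control the nonlinear terms. Let ${\cal C}$ be the part of the past cone of
$Q$ with $s\ge0$, and let $Y$ be the largest $G(P,R)$ with $P,R\in{\cal C}$.
Then $\av{Y^\nu}\le|{\cal C}|\av{Z_t^\nu}=e^{tL(\nu)+o(t)}$. Subtracting the
two equations of motion gives exactly
$$
\eta_R=\delta\sum_{0\le s_P<s_R}v(q_P+\eta_P)\,\hat G(P^+,R),
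$$
where $\hat G$ is $G$ with $g'(q)$ replaced by the slope of the secant between
$q$ and $q+\eta$. This replacement changes the coefficients in
(\ref{eq:tangent}) by factors between $e^{-C|\eta|}$ and $e^{C|\eta|}$. By
positivity, $|\ln(\hat G/G)|\le Ct\max|\eta|$, the maximum being over earlier
points of ${\cal C}$. Put $\Delta=\delta|{\cal C}|Y$. If $t\Delta\le c_1$ with
$c_1$ small, induction in time gives
\beq
\max_{\cal C}|\eta|\le C\Delta,\qquad
|\eta_Q-\delta\xi_Q|\le Ct\Delta^2,
\label{eq:nonlinear}
\eeq
where $\xi_Q=\sum_{0\le s_P<t}v(q_P)G(P^+,Q)$ is the linear response.

The second step is to exclude cancellations in $\xi_Q$, since $v$ may change
sign. Fix $P=(j,0)$ and use the slices $t$ and $t+1$ as independent variables.
The point $P$ has $2d$ time-reversed feet $(j+te,t)$. Let $S_e$ add a fixed
irrational number $\omega$ to the variable at the foot labelled $e$. These
maps commute and preserve the measure. Each adds $\omega$ to $q_P$ and leaves
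$G(P^+,Q)$ unchanged. The term of $\xi_Q$ belonging to any other point
$P'=(j',s')$ depends on the slice $t$ only within distance $t-s'$ of $j'$.
There is an $e$ with $e\cdot(j-j')>-s'$, and this $S_e$ leaves the term
unchanged. A mixed difference therefore isolates the term of $P$:
$$
\prod_e(S_e-1)\,\xi_Q=v_*(q_P)\,G(P^+,Q).
$$
Here $v_*$ is the finite difference of $v$ of order $2d$ and step $\omega$. By
Fourier expansion it is not identically zero if $v$ is not constant. The left
side is a signed sum of $4^d$ variables distributed as $\xi_Q$, and the
factors on the right are independent by (ii). Hence, for all $\tau>0$,
\beq
\Pr[\,|\xi_Q|\ge c_2\tau\,]\ge c_3\Pr[\,G(P^+,Q)\ge\tau\,].
\label{eq:nocancel}
\eeq
For constant $v$ this follows directly from positivity.

We can now compute $m$. Put $\theta=t^{-1}\ln(1/\delta)$ and
$$
\Psi(\theta)=\min_{0\le\nu\le\beta}\,[L(\nu)+(\beta-\nu)\theta].
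$$
This function is continuous, and it equals $L(\beta)$ for large $\theta$. We
claim that $m=\delta^\beta e^{t\Psi(\theta)+o(t)}$ as $t\to\infty$, uniformly
for $\theta\ge\lmax+\epsilon_0$ with any fixed $\epsilon_0>0$. It suffices to
treat sequences along which $\theta\to\theta_\infty\in(\lmax,\infty]$. By
(\ref{eq:beta}) and (\ref{eq:nonlinear}),
$m\le C\av{\min(1,t\Delta)^\beta}$. For each $\nu\in[0,\beta]$ this is at most
$C\av{(t\Delta)^\nu}\le\delta^\nu e^{tL(\nu)+o(t)}$, which is the upper bound.

For the lower bound fix $\theta'\in(\lmax,\theta_\infty)$ and let $\nu_*$
attain the minimum in $\Psi(\theta')$. By (\ref{eq:lmax}), $\nu_*>0$. There is
a supporting line of $L$ at $\nu_*$ with slope $a_*\le\theta'$, and
$a_*=\theta'$ unless $\nu_*=\beta$. With $I=\nu_*a_*-L(\nu_*)$ we thus have
$\beta a_*-I=\Psi(\theta')$. Let $0<3\epsilon<\theta_\infty-\theta'$.
Equations (\ref{eq:LD}) and (\ref{eq:nocancel}), with the best choice of $P$,
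and Markov's inequality give, respectively,
\begin{align*}
\Pr[\,|\xi_Q|\ge e^{(a_*-\epsilon)t}\,]&\ge e^{-It-o(t)},\\
\Pr[\,Y>e^{(a_*+\epsilon)t}\,]&\le e^{-It-\nu_*\epsilon t+o(t)}.
\end{align*}
So the first event occurs without the second with probability at least
$e^{-It-o(t)}$. In that case (\ref{eq:nonlinear}) applies, and
$a_*+3\epsilon<\theta_\infty$ implies
$\frac12\delta e^{(a_*-\epsilon)t}\le|\eta_Q|\le\frac12$ for large $t$. In
particular $\eta_Q$ has not wound around the torus. Therefore
$m\ge\delta^\beta e^{t[\Psi(\theta')-\beta\epsilon]-o(t)}$. Letting
$\epsilon\to0$ and $\theta'\to\theta_\infty$ proves the claim.

In this range $m$ is exponentially small in $t$, so the proviso in
(\ref{eq:reduction}) is met. We arrive at our central result. For the lattices
(\ref{eq:motion}), as $t\to\infty$,
\beq
\ln\frac{-\ln f(t)}{N}
=\min_{0\le\nu\le\beta}\,[\nu\ln\delta+tL(\nu)]+o(t),
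\label{eq:main}
\eeq
uniformly in $\ell\ge10t$ and $0<\delta\le e^{-(\lmax+\epsilon_0)t}$. It holds
for each fixed density $w(q)$, and for the position-averaged echo of each
density $w(q,p)$, in the classes introduced with (\ref{eq:beta}).

Equation (\ref{eq:main}) contains two time scales,
$t_1=\ln(1/\delta)/L'(\beta)$ and $t_2=\ln(1/\delta)/\lmax$, where $L'(\beta)$
is the left derivative. For $t<t_1$ the minimum is at $\nu=\beta$, and
\beq
f(t)=\exp\left(-N\delta^\beta e^{L(\beta)t+o(t)}\right).
\label{eq:double}
\eeq
For $t_1<t<t_2$ the minimum is interior. The decay is then governed by the
rare sites whose displacement has already saturated, and its exponent no
longer depends on $\beta$. This second regime exists precisely when
$L(\beta)>\beta\lmax$. As $t/t_2\to1$ we have $-\ln f=N\delta^{o(1)}$. Thus
$f$ has already fallen to zero within the range of (\ref{eq:main}) whenever
$N$ grows as a positive power of $1/\delta$.

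The two exponents of most interest can be found exactly. Let $G_0$ be $G$ for
the linear lattice, $h=0$. Then
\beq
G(O,Q)=G_0(O,Q)+\sum_RG(O,R)h'(q_R)G_0(R^+,Q).
\label{eq:duhamel}
\eeq
By (i) and $\int h'=0$, each term of the sum has zero mean. Distinct points
$R,R'$ have different levels for some $e$. The variable at the higher one is
independent of all other factors in the two terms, so the terms are
orthogonal. Thus $\av{G}=G_0$, whose spatial Fourier transform is
$\sinh[(t+1)\lambda_\psi]/\sinh\lambda_\psi$ with
$2\cosh\lambda_\psi=E_\psi=k+2\sum_{i=1}^d\cos\psi_i$. Setting $\psi=0$ gives
$\av{Z_t}\asymp e^{L(1)t}$ with
\beq
L(1)={\rm arccosh}(k/2+d),
\label{eq:L1}
\eeq
whatever the nonlinearity.

The second moment depends on $h$ only through $\gamma=\int_0^1h'^2\dd q$. Let
$\Sigma_t$ and $B_t$ be the sums of $\av{G(O,Q)^2}$ and $G_0(O,Q)^2$ over the
slice $t$. Then $\Sigma_t\le\av{Z_t^2}\le(2t+1)^d\Sigma_t$, and orthogonality
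gives $\Sigma_t=B_t+\gamma\sum_{s<t}B_{t-1-s}\Sigma_s$. This is the renewal
equation of two polymer replicas with a contact attraction \cite{Comets},
which here holds exactly in a deterministic system. Parseval's identity and
the summation of three geometric series give, for $\chi>L(1)$,
$$
F(\chi)\equiv\sum_{t\ge0}B_te^{-2\chi(t+1)}
=\int\frac{\dd^d\psi}{(2\pi)^d}\,\frac{\coth\chi}{4\cosh^2\chi-E_\psi^2}.
$$
The corresponding transform of $\Sigma_t$ is $\sum_{n\ge0}\gamma^nF^{n+1}$.
The function $F$ decreases to zero. Let $1/\gamma_c$ be its limit as
$\chi\downarrow L(1)$. The denominator then vanishes quadratically at
$\psi=0$, so $\gamma_c=0$ for $d\le2$ and $\gamma_c>0$ for $d\ge3$. Reading
off the abscissa of convergence, we find
\beq
L(2)=\begin{cases}
2L(1), & \gamma\le\gamma_c,\\
2\chi,\ \mbox{where }\gamma F(\chi)=1, & \gamma>\gamma_c .
\end{cases}
\label{eq:L2}
\eeq
For a chain the condition on $\chi$ is elementary,
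$$
4\sinh\chi=\gamma\sum_\pm\left[(2\cosh\chi\pm k)^2-4\right]^{-1/2},
$$
and for small $\gamma$ it gives
$L(2)-2L(1)\simeq\gamma^2/[64\sinh^3L(1)]$.

If $\gamma\le\gamma_c$, convexity forces $L$ to be linear on $[0,2]$. Then
$\lmax$ equals (\ref{eq:L1}), and the exponent in (\ref{eq:VP}) is correct for
every $\beta$. If $\gamma>\gamma_c$, then $L(2)>2L(1)\ge2\lmax$, and
(\ref{eq:VP}) fails for smooth densities. For $d\le2$ this covers every
nonlinear lattice of the family. For $d\ge3$ both cases occur at each $k$,
since a sharply peaked $g'$ makes $\gamma$ arbitrarily large.

In a nonlinear chain, (\ref{eq:VP}) fails for discontinuous densities as well.
To show this we adapt the fractional moment and change of measure method for
polymers in independent disorder \cite{Lacoin}. Take three boxes with
$|j|\le t^{3/5}$ and with $s$ in the first, third and last fifth of $[0,t)$.
Let $X_i$ be the sum of $h'(q_P)$ over box $i$. Let ${\cal A}$ be the event
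that all three $X_i$ exceed $c_4t$, with $c_4$ small. The summands are
orthogonal by (i), and for large $t$ the boxes are independent by (ii).
Chebyshev's inequality gives $\Pr[{\cal A}]=O(t^{-6/5})$.

We now show that ${\cal A}$ is likely under the density $W=Z_t/\av{Z_t}$.
Expanding (\ref{eq:tangent}) writes $Z_t$ as a sum over paths $j(s)$ with
steps $0,\pm1$, which carry a factor $g'(q_R)-2$ at certain marked points $R$.
By (i), the variables along any path are independent and uniform. So we may
sample $W$ by drawing a term of the expansion with weight $k-2$ per mark, and
then using the density $\prod_R[g'(q_R)-2]/(k-2)$. The nonzero steps of this
path are independent signs. The averaged $2\times2$ transfer matrix of
(\ref{eq:tangent}), summed over sites, has positive entries. Whatever its
past, the path therefore gains a mark within two steps with probability
bounded below. Hence, except with probability $O(t^{-1/5})$, it stays in
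$|j|\le t^{3/5}$ and has at least $c_5t$ marks in each box. At a mark $h'$ has
mean $\gamma/(k-2)>0$. The points of such a path thus contribute to $X_i$ a
mean of at least $2c_4t$ and a variance $O(t)$.

It remains to bound the contributions from each side of the path. Write
$\phi_\pm=s\pm j$. By (i) and its time reverse, a point can be integrated out
of a product if it is the unique maximum or minimum of $\phi_+$ or of
$\phi_-$. A path stays in place after a mark, so both levels increase strictly
from mark to mark. Let $P\ne P'$ lie strictly to the left of the path, with
$s_{P'}\le s_P$, and consider the mean of $h'(q_P)h'(q_{P'})$ under the
density above. The marks with $s\ge s_P$ can be removed one by one as maxima
of $\phi_+$, and those with $s\le s_{P'}$ as minima of $\phi_-$. The remaining
marks have $\phi_-<\phi_-(P)$ and $\phi_+>\phi_+(P')$. If
$\phi_-(P)\ne\phi_-(P')$, one of $P,P'$ is now the unique maximum of $\phi_-$.
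Otherwise $P'$ is the unique minimum of $\phi_+$. In both cases the mean
vanishes.

The left part of $X_i$ therefore has second moment $O(t^{8/5})$, and by
symmetry so does the right part. It follows that
$\av{W1_{{\cal A}^c}}=O(t^{-1/5})$. For $\nu=9/10$, H\"older's inequality
gives
$$
\av{W^\nu}\le\Pr[{\cal A}]^{1-\nu}+\av{W1_{{\cal A}^c}}^\nu=o(t^{\nu-1}).
$$
On the other hand, (\ref{eq:comp}) and (ii) imply for every $t$ that
$$
e^{tL(\nu)}\le\sum_{s_Q=t}\av{G(O,Q)^\nu}
\le Ct^{1-\nu}\av{W^\nu}e^{\nu L(1)t}.
$$
Hence $\lmax\le L(\nu)/\nu<L(1)$. By convexity,
\beq
L(\beta)>\beta\lmax\qquad(d=1,\ \gamma>0,\ 1\le\beta\le2).
\label{eq:strict}
\eeq

Finally, for smooth densities the term $o(t)$ in (\ref{eq:double}) can be
replaced by an explicit constant, in a shorter time window. Let $w(q)$ be
fixed, smooth and positive. Let $\int v=0$ and $\gamma>\gamma_c$, and suppose
$\delta(K+2d)^{4t}\le1$. Then $|\eta|$ and $|\ln r_j|$ are bounded by
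$\varepsilon=C\delta(K+2d)^t$, and the argument for (\ref{eq:nonlinear}) gives
$\eta_Q=\delta\xi_Q+O(t\varepsilon^2)$. For a sum of $N$ variables bounded by
$\varepsilon$, with a dependency graph of degree below $D$, the $n$th cumulant
obeys $|{\cal K}_n|\le N(2D)^{n-1}n^{n-2}\varepsilon^n$ \cite{FMN}. Apply this
to $X=\sum_j\ln r_j$ under $\mu$, for which $\av{e^X}_\mu=f$ and
$\av{e^{2X}}_\mu=1$. Up to errors $O(ND^2\varepsilon^3)=o(N\delta^2)$ we get
$\ln f={\cal K}_1+{\cal K}_2/2$ and ${\cal K}_1+{\cal K}_2=0$, so
$\ln f={\cal K}_1/2$. Expanding ${\cal K}_1$ in $\eta$ with the help of
(\ref{eq:laws}) gives
$$
-\ln f=\tfrac12N\delta^2V_t\int w'^2+o(N\delta^2),\qquad V_t=\av{\xi_Q^2}.
$$
As in (\ref{eq:duhamel}),
$\xi_Q=\sum_R[h'(q_R)\xi_R+v(q_R)]G_0(R^+,Q)$ is a sum of orthogonal terms of
zero mean. Thus $V_t=\sum_{s<t}B_{t-1-s}(\gamma V_s+\int v^2)$. The weights
$\gamma B_{n-1}e^{-2\chi n}$, $n\ge1$, form a probability distribution with
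mean $\gamma|F'(\chi)|/2$. The renewal theorem applied to
$(\gamma V_t+\int v^2)e^{-2\chi t}$ then yields, as $t\to\infty$,
\beq
\begin{split}
-\ln f(t)&=[1+o(1)]\,\alpha N\delta^2e^{L(2)t},\\
\alpha&=\frac{\int w'^2\,\int v^2}{\gamma^2|F'(\chi)|\,(1-e^{-2\chi})},
\end{split}
\label{eq:sharp}
\eeq
with $\chi$ as in (\ref{eq:L2}). This formula has no adjustable parameter.

In summary, for the lattices (\ref{eq:motion}) the doubly exponential decay
proposed in \cite{VP} is now proved, but its rate is $L(\beta)$. Whenever this
exceeds $\beta\lmax$, the double exponential gives way to a regime governed by
rare sites. That happens in every nonlinear chain for $1\le\beta\le2$, and in
any dimension exactly when $\gamma>\gamma_c$ for $\beta=2$. We have not
decided whether $L(1)>\lmax$ for $d\ge2$ and $\gamma>\gamma_c$, and we have
not treated times beyond $t_2$. For other systems, including the kicked Ising
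chain, we have proved only the reduction (\ref{eq:reduction}) for the
position-averaged echo. It shows that there too the decay is set by a moment
of the local displacement.

\end{document}
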